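# Symplectic ε-constants, duality and Koszul complexes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite group acting on a regular scheme $\mathcal X$ which is projective and flat over $\mathbf Z$, with fibres of pure dimension $d$, and put $\mathcal Y=\mathcal X/G$. We give a short proof of a theorem of Chinburg, Pappas and Taylor. It recovers the $\varepsilon$-constants of the symplectic representations of $G$, signs included, from the de Rham cohomology of $\mathcal X$ and its Quillen metrics.

We keep the hypotheses of [CPT]. The action is tame: the inertia group of each closed point has order prime to the residue characteristic. The scheme $\mathcal Y$ is connected and regular, its reduced fibres have strict normal crossings, and the multiplicities of their components are prime to the residue characteristic. Fix a Kähler metric on $\mathcal X(\mathbf C)$ invariant under $G$ and complex conjugation. The derived exterior powers of the sheaf of differentials, with their equivariant Quillen metrics, then define a class
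$$\mathfrak d^s=\prod_{j=0}^d\chi(L{\wedge^j}\Omega^1_{\mathcal X/\mathbf Z})^{(-1)^j}$$
in the tame symplectic arithmetic classgroup $A^s_T(\mathbf Z[G])$. An isomorphism $\theta$ identifies the rational classes in this group with rational-valued functions on symplectic characters. The group also contains a ramification class $\mathrm{AR}^s(\mathcal X)$, defined from the branch locus. All these definitions are recalled below.

**Theorem** ([CPT, Theorem 8.3]). *The class $\mathfrak d^s\cdot \mathrm{AR}^s(\mathcal X)^{-1}$ is rational, and for every symplectic character $\psi$ of $G$*
$$\theta\big(\mathfrak d^s\cdot \mathrm{AR}^s(\mathcal X)^{-1}\big)(\psi)=\varepsilon(\mathcal Y,\psi)^{-1}.$$

Our proof treats sign and size separately. We exhibit a *torsion-free* subgroup $\mathcal P$ of the classgroup which contains the class of every sheaf supported on a fibre. Two classes are then equal once they agree modulo $\mathcal P$ and have the same square.

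Modulo $\mathcal P$ the integral model plays no role, so we can work on the generic fibre. There the Quillen metric on the de Rham complex is the metric defined by Serre duality. Duality alone lets us replace this complex by the Koszul complex of a twisted vector field, and hence by a ring of integers. The square of $\mathfrak d^s$ measures the failure of duality on the bad fibres, and is given by Euler characteristics.

The proof in [CPT] also reduces to rings of integers, following [CEPT1] and [CPT1], but does so over $\mathbf Z$. It needs a moving lemma with auxiliary base extensions, and Bismut's anomaly and immersion formulas [B]. It further uses Taylor's comparison of resolvents with Gauss sums [T], Saito's formula for tame $\varepsilon$-factors [Sa] by way of [CEPT2], the fibral theorems of [CPT1], and [CPT2] for the trivial character. None of these results is used here, and from [CPT] we take only definitions. Besides general theorems on cohomology and local constants, we quote one special result, which [CPT] quotes too. This is Chinburg's theorem on $\varepsilon$-constants over finite fields, on which the definition of $\mathrm{AR}^s(\mathcal X)$ rests.

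Several ingredients have precedents. For $d=0$ the theorem is essentially that of Cassou-Noguès and Taylor [CNT], and our resolvent calculation is Fröhlich's [F]. Serre duality and the Ray–Singer argument [RS] are applied to the trivial character in [CPT, 7.8], where the idea is credited to Bismut. Duality pairings are studied equivariantly in [CPT3] and [CPT4]; the latter takes the above theorem as known. The equivalence of a self-dual Koszul complex with its middle term comes from the theory of Euler classes in Witt groups (see [BG], [BW]). Our fibral calculation is a variant of those in [CPT1] and [CPT2]. The description of inertia and the choice of additive character follow Saito [Sa], and Lemma 6.3 is a case of results in [CEPT1, §5]. What we add is the reduction modulo $\mathcal P$ and the use of self-duality to compare metrics.

Sections 2 and 3 contain definitions and formal properties. Section 4 determines $\mathfrak d^s$ modulo $\mathcal P$, and Section 5 determines its square. Section 6 does both for the $\varepsilon$-constants, and Section 7 compares the answers.

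## 2. Preliminary results

### 2.A. Arithmetic classgroups.

Let $R_G$ be the group of virtual characters of $G$ and $R_G^s$ the subgroup of symplectic ones. The letter $\psi$ always denotes a symplectic character, and $V$ a unitary representation affording it. Such a character is real, and has even inner product with the character of any real representation. In particular $\psi(1)$ is even. For a homomorphism $f$ on $R_G$ or $R^s_G$, put $\tilde f(\phi)=f(\phi-\phi(1)1_G)$.

For an invertible matrix $x$ over a group ring, $\mathrm{Det}(x)(\phi)$ is its determinant in a representation with character $\phi$. We write $\mathrm{Det}^s$ for the restriction to $R^s_G$. If $O$ is commutative and semilocal, then $\mathrm{Det}\,GL_k(O[G])=\mathrm{Det}(O[G]^\times)$, and this group is stable under $f\mapsto\tilde f$. The values of $\mathrm{Det}^s$ on $GL_k(\mathbf R[G])$ are positive.

Let $J_f$ be the group of finite ideles of $\overline{\mathbf Q}\subset\mathbf C$, and let $T$ be the maximal tame abelian extension of $\mathbf Q$. Let $\mathcal D$ be the union of the groups $\mathrm{Det}^s((\widehat{\mathbf Z}\otimes\mathcal O_L)[G]^\times)$ over number fields $L\subset T$. Then
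$$A^s_T(\mathbf Z[G])=\frac{\mathcal D\cdot\mathrm{Hom}_{\rm Gal}(R^s_G,J_f)\times\mathrm{Hom}(R^s_G,\mathbf R_{>0})}{(\mathcal D\times1)\cdot\{f\times f\}},$$
where in the denominator $f$ runs over the totally positive elements of $\mathrm{Hom}_{\rm Gal}(R^s_G,\overline{\mathbf Q}^\times)$. Write $[f]$ for the class of $f\times 1$. The *rational classes* are the $[f]$ with $f\in\mathrm{Hom}_{\rm Gal}(R^s_G,\mathbf Q^\times)$. Such an $f$ is determined by its class [CNT], and $\theta([f])=f$ by definition.

**Lemma 2.1.** *Let $f\in\mathrm{Hom}_{\rm Gal}(R^s_G,J_f)$ and let $L\subset T$ be a number field. Suppose that for each prime $p$, at some embedding $\overline{\mathbf Q}\to\overline{\mathbf Q}_p$, we have $f\in\mathrm{Det}^s(O[G]^\times)$. Here $O$ is the ring of integers of the closure of $L$ for almost all $p$, and $O=\mathbf Z_p^{\rm nr}[\zeta_p]$ for the others. Then $[f]=1$.*

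*Proof.* The field $T$ is generated by the roots of unity of squarefree order, so its completions above $p$ contain $\zeta_p$ and all unramified extensions of $\mathbf Q_p$. After enlarging $L$, the first alternative therefore holds for all $p$. By Galois equivariance, the condition at one embedding implies it at all embeddings. □

Let $\mu$ be a cyclic group of order prime to $p$, and let $\Sigma$ be a finite $\mu\times G$-set on which $G$ acts freely. Write $m_\eta(\psi)$ for the multiplicity of a character $\eta$ of $\mu$ in $(\mathbf C[\Sigma]\otimes V)^G$. Then $m_\eta=m_{\bar\eta}$, and $m_\eta$ is even if $\eta=\bar\eta$.

**Lemma 2.2.** *(a) Let $O$ be a subring of some $\overline{\mathbf Z}_q$ which is a discrete valuation ring. For $z\in O[\mu]^\times$, the function $\prod_\eta\eta(z)^{m_\eta}$ lies in $\mathrm{Det}^s(O[G]^\times)$.*

*(b) Put $k=\frac12\sum_{\eta\ne1}m_\eta$. For a unit $u$ of $\mathbf Z_p^{\rm nr}$, the function $u^k$ lies in $\mathrm{Det}^s(\mathbf Z_p^{\rm nr}[G]^\times)$.*

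*Proof.* (a) The function is the determinant of $z$ on the free $O[G]$-module $O[\Sigma]$.

(b) Choose units $u_\eta$ with $u_1=1$ and $u_\eta u_{\bar\eta}=u$ for $\eta\neq1$. This is possible because $\eta=\bar\eta\ne1$ forces $p$ to be odd, and then $u$ is a square. Apply (a) to the element $z$ with $\eta(z)=u_\eta$. □

### 2.B. Power classes.

**Definition 2.3.** A *power class* is the class of a function $f\times y^{\psi(1)}$ of the following kind: $y>0$; $f$ is Galois equivariant with $f(2\cdot1_G)=1$; and each component of $f(\psi)$ above a prime $p$ is an integral power of $p$. Power classes form a group $\mathcal P$. We write $\equiv$ for equality modulo $\mathcal P$.

**Lemma 2.4.** *The group $\mathcal P$ is torsion-free.*

*Proof.* The pairs $(f,y)$ form a torsion-free group, so it suffices to show that only $(1,1)$ gives the trivial class. Suppose that $f=au$ and $y^{\psi(1)}=a(\psi)$, with $u\in\mathcal D$ and $a$ equivariant and totally positive. Then $y^2=a(2\cdot1_G)$ is a positive rational number which is a unit at every prime. So $y=1$ and $a=1$. Hence $f$ takes unit values, and $f=1$. □

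For a Galois invariant homomorphism $k:R^s_G\to\mathbf Z$, let $\{p^k\}$ be the class $[f]$ with $f=p^k$ above $p$ and $f=1$ elsewhere. A finite idele $j$ of $\mathbf Q$ is a unit idele times the rational number $|j|^{-1}$. Hence
$$[j^{\psi(1)}]\ \text{ is the class of }\ 1\times|j|^{\psi(1)},\ \text{ and lies in }\mathcal P.\tag{1}$$

### 2.C. Tame covers.

Let $\pi:\mathcal X\to\mathcal Y$ be the quotient map, and let $X,Y$ be the generic fibres. The group $G$ acts freely on $X$, since a fixed point of an element of prime order $q$ would specialise to characteristic $q$. Let $S$ be a finite set of primes outside which $\mathcal Y$ is smooth and $\pi$ is étale. Let $\mathcal Y_i$ be the components of the fibres over $S$, and put $\mathcal X_i=\pi^{-1}(\mathcal Y_i)^{\rm red}$.

By Abhyankar's lemma and purity, $\pi$ is étale locally a disjoint union of covers obtained by extracting roots, of order prime to $p$, of local equations of the $\mathcal Y_i$ (see [CEPT1, Appendix]). So for $p\in S$ the fibre $\mathcal X_p=\sum n_i\mathcal X_i$ has strict normal crossings, and $p\nmid n_i$.

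For a non-empty set $J$ of indices above $p$, put
$$\mathcal X_J=\bigcap_{i\in J}\mathcal X_i,\qquad \mathcal X_J^*=\mathcal X_J-\bigcup_{i\notin J}\mathcal X_i ,$$
and similarly on $\mathcal Y$. The scheme $\mathcal X_J$ is empty or smooth of pure dimension $d_J=d+1-|J|$.

For a $G$-variety $Z$, let $e(Z,\phi)$ be the inner product of $\phi$ with the character of $\sum(-1)^nH^n_c(\overline Z,\overline{\mathbf Q}_\ell)$. As the action on $X$ is free, $e(X,\phi)=e(Y)\phi(1)$, where $e(Y)$ is the Euler characteristic of $Y(\mathbf C)$.

### 2.D. Arithmetic classes.

Let $P$ be a perfect complex of $\mathbf Z[G]$-modules, and let $\det_V(P)$ be the determinant of the cohomology of $(P\otimes V)^G$. A *metric* on $P$ is a family of norms on these lines, for symplectic $V$, compatible with isometries and orthogonal sums.

Choose a $\mathbf Q[G]$-basis $a^i$ of $\mathbf Q\otimes P^i$ and a $\mathbf Z_p[G]$-basis $\alpha^i_p$ of $\mathbf Z_p\otimes P^i$, and write $a^i=x^i_p\alpha^i_p$. If $(v_k)$ is an orthonormal basis of $V$, the vectors $\sum_g ga^i_j\otimes gv_k$ determine a generator $a_V$ of $\det_V(P)$. Define $\chi(P)$ to be the class of
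$$\Big(\prod_i\mathrm{Det}(x_p^i)(\psi)^{(-1)^i}\Big)_p\times\|a_V\|.\tag{2}$$
This is the image in $A^s_T(\mathbf Z[G])$ of the class defined in [CPT, 3.3]. A change of bases alters (2) by an element of the denominator. Concatenating bases shows that $\chi$ is multiplicative on exact sequences with compatible metrics, and trivial on acyclic complexes. Hence it is invariant under isometric quasi-isomorphisms.

Let $\mathcal K$ be a bounded complex of coherent $G$-sheaves on $\mathcal X$. By tameness $R\Gamma(\mathcal X,\mathcal K)$ is perfect over $\mathbf Z[G]$, and perfect over $\mathbf F_p[G]$ if $p\mathcal K=0$ [C, Theorem 1.1]. Given a metric on it, we write $\chi(\mathcal K)$ for its class. Torsion sheaves carry the trivial metric.

If $p\mathcal F=0$, the class of $R\Gamma(\mathcal X,\mathcal F)$ lifts uniquely to a virtual projective $\mathbf Z_p[G]$-module. Let $\langle\mathcal F,\psi\rangle$ be the inner product of its character with $\psi$, formed at a given place above $p$. This extends additively to sheaves and complexes supported on $\mathcal X_p$.

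**Lemma 2.5.** *(a) If $\mathcal F$ is supported on $\mathcal X_p$, then $\chi(\mathcal F)=[f]$, where $f(\psi)=p^{\langle\mathcal F,\psi\rangle}$ at the places above $p$ and $f=1$ elsewhere. This is a power class.*

*(b) Modulo $\mathcal P$, the class $\chi(\mathcal K)$ depends only on the generic fibre of $\mathcal K$ with its metric. It is multiplicative on exact sequences over $X$, and invariant under isometric quasi-isomorphisms over $X$.*

*Proof.* (a) A projective $\mathbf F_p[G]$-module lifts to the image of an idempotent matrix $\epsilon$ over $\mathbf Z_p[G]$, and is then the cokernel of $p\epsilon+1-\epsilon$. Taking determinants gives $f$. Now write $f=\tilde f\cdot f(1_G)^{\psi(1)}$ and use (1).

(b) Every coherent $G$-sheaf on $X$ extends to a coherent $G$-sheaf on $\mathcal X$. By (a) we may discard its $\mathbf Z$-torsion. Two torsion-free extensions contain their intersection with torsion quotients, so they have the same class modulo $\mathcal P$. For a short exact sequence, extend the middle term and take the induced subsheaf and quotient. Finally, the class of a complex is the alternating product of the classes of its terms, and hence of its cohomology sheaves. □

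We therefore write $\chi(K)$, modulo $\mathcal P$, for metrised complexes $K$ on $X$.

## 3. Duality and Quillen metrics

Let $\omega$ be the dualising sheaf of $\mathcal X/\mathbf Z$, and put $\mathcal K^D=R\mathcal Hom(\mathcal K,\omega)[d]$. Grothendieck duality gives
$$R\Gamma(\mathcal K^D)=R\mathrm{Hom}_{\mathbf Z}(R\Gamma(\mathcal K),\mathbf Z).$$
We pair the $G$-invariants of $R\Gamma(\mathcal K)\otimes V$ and $R\Gamma(\mathcal K^D)\otimes V^*$ by $|G|^{-1}$ times the natural pairing. On the generic fibre this is Serre duality on $Y$. It makes $\det_V(\mathcal K)$ and $\det_{V^*}(\mathcal K^D)$ into dual lines.

**Lemma 3.1.** *If $\mathcal K$ and $\mathcal K^D$ carry dual metrics, then $\chi(\mathcal K)\chi(\mathcal K^D)=1$.*

*Proof.* Use dual bases in (2). Each matrix $x_p^i$ is replaced by its inverse transpose with $g\mapsto g^{-1}$ applied to the entries. This inverts its determinant at a real character. Thanks to the factor $|G|^{-1}$, the generator $a_V$ is replaced by the dual generator, up to sign. □

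Let $\sigma:K\to K^D$ be an isomorphism on $X$, and choose a unitary $G$-isomorphism $\jmath:V\to V^*$. Define a metric on $K$ by
$$\|x\|_\sigma^2=|\langle x,(\sigma\otimes\jmath)x\rangle|\qquad(x\in{\det}_V(K)).$$
It is independent of $\jmath$. It is the unique metric which $\sigma$ carries to its dual. Since only an absolute value occurs, signs in $\sigma$ are irrelevant.

The wedge product gives such a $\sigma$ on $\bigoplus_j\Omega^j_X[j]$. We form $L^2$-metrics by integrating over $Y(\mathbf C)$, that is, with $|G|^{-1}\int_{X(\mathbf C)}$. We use the customary volume form of Arakelov theory, for which Serre duality is an isometry. With this normalisation the invariant part of the Quillen metric is the Quillen metric of $Y$, as [CPT] requires.

**Lemma 3.2.** *The Quillen metric on $\bigoplus_j\Omega^j_X[j]$ is $\|\cdot\|_\sigma$.*

*Proof.* Let $A^{j,q}$ be the space of smooth $(j,q)$-forms on $X(\mathbf C)$. By the Kähler identities, $\partial$ makes each non-zero eigenspace of the Laplacian on $(A^{\bullet,q}\otimes V)^G$ into an exact complex. So the analytic torsions of the $\Omega_X^j$ cancel in the alternating sum, and the Quillen metric is the $L^2$-metric. The Hodge star preserves harmonic forms, so $\sigma$ carries the $L^2$-metric to its dual. □

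## 4. The generic fibre

For $z\in Y(\mathbf R)$, choose $x\in X(\mathbf C)$ above $z$ and define $\iota_z\in G$ by $\bar x=\iota_zx$. Then $\iota_z^2=1$, and the conjugacy class $\iota_C$ of $\iota_z$ depends only on the connected component $C$ of $Y(\mathbf R)$ containing $z$. The $(-1)$-eigenspace of $\iota_C$ on $V$ has even dimension. So we may define a Galois invariant function
$$w(\psi)=\prod_C(-1)^{e(C)(\psi(1)-\psi(\iota_C))/4}.$$

**Theorem 4.1.** $\ \mathfrak d^s\equiv[w]$.

We first treat dimension zero.

### 4.A. Rings of integers.

**Proposition 4.2.** *Let $N$ be a finite étale $\mathbf Q$-algebra such that $G$ acts freely on $\mathrm{Hom}(N,\overline{\mathbf Q})$ and tamely on the maximal order $\mathcal O_N$. Put $N_0=N^G$. Give $\mathcal O_N$ the metric defined by the self-duality $\mathrm{Tr}_{N/\mathbf Q}(\kappa xy)$, where $\kappa\in N_0^\times$. Then $\chi(\mathcal O_N)\equiv[w_N]$, where*
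$$w_N(\psi)=\prod_{z:N_0\to\mathbf R}(-1)^{(\psi(1)-\psi(\iota_z))/4}.$$

*Proof.* Let $\sigma_1,\dots,\sigma_n$ represent the $G$-orbits on $\mathrm{Hom}(N,\overline{\mathbf Q})$. For a basis $a$ of $N$ over the group ring, possibly after extension of scalars, put
$$\rho(a)=\Big(\sum_g\sigma_k(ga_j)g^{-1}\Big)_{j,k},\qquad r(a)=\mathrm{Det}\,\rho(a).$$
This is the matrix of $a$ under an isomorphism $\mathbf C\otimes N\cong\mathbf C[G]^n$ which carries our form to the sum of the standard forms scaled by the $\sigma_k(\kappa)$. So (2) is
$$r(a)/r(\alpha)\times|r(a)|\,|\mathrm{Norm}_{N_0/\mathbf Q}\,\kappa|^{\psi(1)/2},\qquad\alpha=(\alpha_p)_p.$$
By (1), its class is congruent to that of $\tilde r(a)/\tilde r(\alpha)\times|\tilde r(a)|$.

*Galois action.* An element $\gamma\in\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$ multiplies $\rho(a)$ on the right by a monomial matrix with entries in $G$. The product of these entries defines a homomorphism $t$ to $G^{\rm ab}$, and
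$$\tilde r(a)(\phi)^\gamma=\tilde r(a)(\phi^\gamma)\det\nolimits_{\phi^\gamma}(t(\gamma)).$$
Thus $\tilde r(a)$ is equivariant on $R^s_G$. On all of $R_G$ it is equivariant over the abelian field $L$ cut out by $t$. If $\gamma$ lies in a wild inertia group, then the product of the entries along each cycle of $\gamma$ lies in a wild inertia group of $N/N_0$, and so is trivial. Hence $L\subset T$.

*Signs.* The sign of $\tilde r(a)(\psi)$ can be computed from any $\mathbf R[G]$-basis of $\mathbf R\otimes N$. Choose one adapted to the infinite places of $N_0$. At a complex place we can take the block $\left(\begin{smallmatrix}1&1\\ i&-i\end{smallmatrix}\right)$, which contributes $1$ in degree zero. At a real place $z$ we can take the block $\frac12(1+\iota_z)+\frac i2(1-\iota_z)$, which contributes $i^{(\psi(1)-\psi(\iota_z))/2}$. So $w_N\tilde r(a)$ is totally positive, and
$$\chi(\mathcal O_N)\equiv[w_N][\tilde r(\alpha)]^{-1}.$$

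*Finite primes.* Extend scalars to $\mathbf Z_p^{\rm nr}$. Then $\mathcal O_{N_0}$ becomes a product of strictly henselian discrete valuation rings $O_v$. Over $O_v$, the ring $\mathcal O_N$ is induced from $O_v[\varpi^{1/m}]$, where $\varpi$ is a uniformiser and $m$ is the order of the inertia group $I_v$. This last ring is free over $O_v[I_v]$ on
$$\beta=\sum_{k=0}^{m-1}\varpi^{k/m}.$$
On the eigenspace of $V$ for the $k$-th character of $I_v$, the element $\sum_{g\in I_v}g(\beta)g^{-1}$ acts by $m\varpi^{k/m}$. The eigenspaces for $k$ and $m-k$ have equal dimension. So the determinant is $m^{\psi(1)}\varpi^{k_v(\psi)}$, where $k_v(\psi)=\frac12\operatorname{codim}V^{I_v}$.

Multiply $\beta$ by a $\mathbf Z_p^{\rm nr}$-basis of $O_v$. The resulting block of $\rho$ is a matrix with scalar entries times the diagonal matrix of the conjugates of $\sum g(\beta)g^{-1}$. In degree zero it therefore contributes $\mathrm{Norm}(\varpi)^{k_v}$. This norm is $p$ times a unit. Lemma 2.2(b), with $I_v$ acting on $\Sigma=G$ by right translation, now gives
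$$\tilde r(\alpha_p)\in p^{\sum_vk_v}\,\mathrm{Det}^s(\mathbf Z_p^{\rm nr}[G]^\times).$$

For almost all $p$ we have $p\nmid|G|$, and $\tilde r(\alpha_p)$ takes unit values on $R_G$. The group ring over the integers of the closure of $L$ is then a product of matrix rings over unramified extensions. So $\tilde r(\alpha_p)$, being equivariant over $L$, is the determinant of a unit of that group ring. By Lemma 2.1, $[\tilde r(\alpha)]=\prod_p\{p^{\sum k_v}\}\in\mathcal P$. □

### 4.B. Koszul complexes.

*Proof of Theorem 4.1.* Let $\Theta$ be the tangent bundle of $Y$. Choose a line bundle $M$ on $Y$ such that $\Theta\otimes M^2$ is generated by global sections. By Bertini's theorem it has a section $s$ whose zero scheme $Z$ is finite and étale over $\mathbf Q$, possibly empty. Contraction with $s$ defines a complex $K$ on $X$ with terms
$$K^{-j}=\Omega^j_X\otimes\pi^*M^{d-2j}\qquad(0\le j\le d).$$
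The wedge product, with suitable signs, is an isomorphism of complexes $\sigma:K\to K^D$ (the self-duality of the Koszul complex). Give $K$ the metric $\|\cdot\|_\sigma$. We compute $\chi(K)$ modulo $\mathcal P$ in two ways.

First, $\sigma$ and Serre duality respect the filtration of $K$ by degree. So $K$ has the same class as $\bigoplus_jK^{-j}[j]$ with the metric $\|\cdot\|_\sigma$. For $j\ne d-j$, the map $\sigma$ identifies the summands of index $j$ and $d-j$ with each other's duals, by maps which are transposes up to sign. The metric on their sum is thus the product of a metric and its dual, and this sum contributes trivially by Lemma 3.1.

What remains is $\Omega_X^{d/2}[d/2]$ with its wedge pairing if $d$ is even, and nothing if $d$ is odd. This does not involve $M$ or $s$. The same cancellation applies to $\bigoplus\Omega^j_X[j]$, so Lemmas 2.5 and 3.2 give
$$\chi(K)\equiv\mathfrak d^s.$$

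Second, after trivialising $M$ on $Z$, the complex $K$ resolves the structure sheaf of $\pi^{-1}(Z)=\operatorname{Spec}N$. By properness there is an equivariant map $\operatorname{Spec}\mathcal O_N\to\mathcal X$. So the action on $\mathcal O_N$ is tame, and $\mathcal O_N$ extends this sheaf to $\mathcal X$.

The map $\sigma$ induces a perfect $G$-invariant pairing on $N=H^0(X,K)$. It satisfies $\langle ax,y\rangle=\langle x,ay\rangle$ for $a\in N$, because $\sigma$ is $\mathcal O_X$-linear and Serre duality is functorial. Hence it equals $\mathrm{Tr}_{N/\mathbf Q}(\kappa xy)$ for some $\kappa\in(N^G)^\times$. Proposition 4.2 gives $\chi(K)\equiv[w_N]$.

Finally, $M^2$ is trivial as a real line bundle on $Y(\mathbf R)$. So $s$ gives a vector field on $Y(\mathbf R)$ whose zeros are non-degenerate and are the points of $Z(\mathbf R)$. By the Poincaré–Hopf theorem, the number of zeros on a component $C$ is congruent to $e(C)$ modulo $2$. Thus $w_N=w$. □

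## 5. Logarithmic differentials

For $p\in S$ put
$$c_p(\phi)=(d+1)\,e(X,\phi)-\sum_ie(\mathcal X_i^*,\phi)+\sum_J(-1)^{|J|}d_J\,e(\mathcal X_J,\phi).$$
Here and below, $i$ and $J\neq\emptyset$ run over the indices above $p$.

**Theorem 5.1.** $\ (\mathfrak d^s)^2=\prod_{p\in S}\{p^{-c_p}\}$.

Étale locally along $\mathcal X_p$, the scheme $\mathcal X$ is the hypersurface $s_1^{n_1}\cdots s_k^{n_k}=p$ in $\operatorname{Spec}\mathbf Z[s_1,\dots,s_{d+1}]$. Write $\Omega=\Omega^1_{\mathcal X/\mathbf Z}$, and let $\Omega_{\log}$ be the sheaf of differentials over $\mathbf Z$ with logarithmic poles along the $\mathcal X_i$ [K]. It is generated by $d\log s_1,\dots,d\log s_k,ds_{k+1},\dots,ds_{d+1}$, subject to the relation $p\sum n_i\,d\log s_i=0$. This is also the defining relation of $\Omega$. Residues and the sections $d\log p$ therefore give exact sequences of $G$-sheaves
$$0\to\Omega\to\Omega_{\log}\to\bigoplus_i\mathcal O_{\mathcal X_i}\to0,\qquad 0\to\bigoplus_{p\in S}\mathcal O_{\mathcal X_p}\to\Omega_{\log}\to\mathcal E\to0,\tag{3}$$
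where in the first sequence $i$ runs over all indices. The sheaf $\mathcal E$ is locally free of rank $d$, since $p\nmid n_i$.

Taking determinants gives $\wedge^d\mathcal E=\omega(-E)$, where $E=\sum(n_i-1)\mathcal X_i$. Taking residues on $\mathcal X_J$ gives
$$0\to\Omega^1_{\mathcal X_J}(\log)\to\mathcal E|_{\mathcal X_J}\to\mathcal O_{\mathcal X_J}^{|J|-1}\to0,\tag{4}$$
where the poles are along $\mathcal X_J-\mathcal X_J^*$. For a $G$-sheaf $\mathcal F$ write $\lambda_t(\mathcal F)=\sum_at^a[L{\wedge^a}\mathcal F]$.

**Lemma 5.2.** *Let $(\mathcal F,Z,n)$ be $(\Omega^1_{\mathcal X_J},\mathcal X_J,d_J)$ or $(\mathcal E|_{\mathcal X_p},X,d)$. Put $h_a=(-1)^a\langle\wedge^a\mathcal F,\psi\rangle$. Then*
$$\sum_ah_a=e(Z,\psi),\qquad\sum_a(n-a)h_a=\tfrac n2\,e(Z,\psi).$$

*Proof.* In the second case, the lift of $R\Gamma(\wedge^a\mathcal F)$ is $\mathbf Z_p\otimes R\Gamma(\mathcal X,\wedge^a\mathcal E)$. It has the character of $R\Gamma(X,\Omega_X^a)$, so the first formula follows from the Hodge decomposition.

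In the first case we compare characters at $g\in G$. If $p$ divides the order of $g$, then $g$ has no fixed point, by tameness. The $\ell$-adic trace then vanishes, as does any projective character. Otherwise the fixed scheme $Z^g$ is smooth, and the $\ell$-adic trace is its Euler characteristic. By the Lefschetz–Riemann–Roch formula [Do], the Brauer trace of $g$ on $R\Gamma(\lambda_{-1}\Omega^1_Z)$ is $\sum(-1)^a\dim R\Gamma(Z^g,\Omega^a_{Z^g})$, which is the same number.

In both cases Serre duality on $Z$ gives $h_a=h_{n-a}$, since $\psi$ is real. This implies the second formula. □

Let $\mathfrak c$ be the class of $\mathcal K=\bigoplus_j\wedge^j\mathcal E[j]$ with the Quillen metric. Theorem 5.1 is the combination of the next two lemmas.

**Lemma 5.3.** *We have $\mathfrak c^2=\prod_{p\in S}\{p^{-k_p}\}$, where $k_p(\psi)=e(X,\psi)-\sum_ie(\mathcal X_i^*,\psi)$.*

*Proof.* The map $\sigma$ extends to the inclusion $\mathcal K\to\mathcal K^D=\mathcal K(E)$. By Lemmas 3.1 and 3.2, $\mathfrak c^{-2}$ is the class of its cokernel. The part of this cokernel above $p$ has class
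$$\lambda_{-1}(\mathcal E)\cdot\big([\mathcal O(E)|_{\mathcal X_p}]-[\mathcal O_{\mathcal X_p^{\rm red}}]\big).$$
The first term contributes $e(X,\psi)$ to the exponent, as in Lemma 5.2.

For the second, use $[\mathcal O_{\mathcal X_p^{\rm red}}]=\sum_J(-1)^{|J|+1}[\mathcal O_{\mathcal X_J}]$. By (4), $\lambda_{-1}(\mathcal E)$ vanishes on $\mathcal X_J$ when $|J|\ge2$. On $\mathcal X_i$, the filtration of logarithmic forms by the number of poles gives
$$\lambda_{-1}\Omega^1_{\mathcal X_i}(\log)=\sum_{J\ni i}(-1)^{|J|-1}\lambda_{-1}\Omega^1_{\mathcal X_J}.$$
By Lemma 5.2 and inclusion–exclusion, this contributes $e(\mathcal X_i^*,\psi)$. □

**Lemma 5.4.** *We have $\mathfrak d^s=\mathfrak c\prod_{p\in S}\{p^{\delta_p}\}$, where*
$$2\delta_p(\psi)=-d\,e(X,\psi)-\sum_J(-1)^{|J|}d_J\,e(\mathcal X_J,\psi).$$

*Proof.* We use two properties of derived exterior powers [I1, I.4.3 and V.4.2].

- For an exact sequence $0\to\mathcal F'\to\mathcal F\to\mathcal F''\to0$, the complex $L{\wedge^j}\mathcal F$ is filtered with quotients $L{\wedge^a}\mathcal F'\otimes^LL{\wedge^{j-a}}\mathcal F''$.
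- For an effective divisor $D$ with ideal $\mathcal I$, and $a\geq1$, we have $L{\wedge^a}\mathcal O_D=\mathcal I^{a-1}|_D[a-1]$. Thus $\lambda_t(\mathcal O_D)-1=t[\mathcal O_D]/(1+t\mathcal I)$.

Work in the Grothendieck group of $G$-sheaves supported on $\mathcal X_p$. Let $A(t)$ be the generating series of the cones of $L{\wedge^j}\Omega\to L{\wedge^j}\Omega_{\log}$. Let $B(t)$ be that of the fibres of $L{\wedge^j}\Omega_{\log}\to\wedge^j\mathcal E$. Write $\mathcal I_i$ for the ideal of $\mathcal X_i$. As the $\mathcal X_i$ meet transversally, (3) gives
$$A(t)=\lambda_t(\Omega)\sum_J\frac{t^{|J|}[\mathcal O_{\mathcal X_J}]}{\prod_{i\in J}(1+t\mathcal I_i)},\qquad B(t)=\frac{t\,\lambda_t(\mathcal E|_{\mathcal X_p})}{1+t}.$$
The derived restriction of $\Omega$ to $\mathcal X_J$ has class $[\Omega^1_{\mathcal X_J}]+\sum_{i\in J}[\mathcal I_i]-1$. This follows from the conormal sequences, the term $-1$ coming from the conormal bundle of $\operatorname{Spec}\mathbf F_p$ in $\operatorname{Spec}\mathbf Z$. Hence
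$$A(t)=\sum_J\frac{t^{|J|}\lambda_t(\Omega^1_{\mathcal X_J})}{1+t}.$$

Now $\delta_p$ is obtained by taking the alternating sum of the coefficients of $B-A$ up to degree $d$, and applying $\langle\,\cdot\,,\psi\rangle$. For a bundle $\mathcal F$ of rank $n=d+1-k$, this alternating sum for $t^k\lambda_t(\mathcal F)/(1+t)$ equals
$$(-1)^k\sum_a(-1)^a(n-a)[\wedge^a\mathcal F].$$
Lemma 5.2 completes the proof. □

## 6. ε-constants

### 6.A. Definitions.

For a character $\phi$ with representation $V_\phi$, put $W_\phi=\sum(-1)^n(H^n(X)\otimes V_\phi)^G$. We take $\ell$-adic cohomology at a prime $p$, and Hodge structures at infinity. For a subvariety $Z$ of $\mathcal Y_p$, put
$$\varepsilon(Z,\phi)=\prod_n\det\big(-F\mid(H^n_c(\overline{\pi^{-1}Z},\overline{\mathbf Q}_\ell)\otimes V_\phi)^G\big)^{(-1)^{n+1}},$$
where $F$ is the geometric Frobenius. This function of $\phi$ is Galois equivariant, being determined by the $L$-function of $Z$. The global constant is
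$$\varepsilon(\phi)=\varepsilon(\mathcal Y,\phi)=\varepsilon_\infty(\phi)\prod_p\varepsilon_{0,p}(\phi)\,\varepsilon(\mathcal Y_p,\phi).$$
Here $\varepsilon_\infty$ and $\varepsilon_{0,p}$ are Deligne's local constants of $W_\phi$ [D1]. They are formed with a non-trivial character $\xi$ of $\mathbf A/\mathbf Q$ and a factorisation of the Tamagawa measure. The product does not depend on these choices ([D1, §5], [CEPT1, §3]).

Let $b_p$ be the part of the branch locus above $p$. It is a union of components $\mathcal Y_i$. Put $U_p=\mathcal Y_p-b_p$. For an algebraic number $x$ with integral valuations above $p$, let $|x|_p$ be the idele whose components above $p$ are the $p$-adic absolute values of $x$, and whose other components are $1$. We quote the following result.

**Chinburg's theorem** ([C, 5.7, 5.12, 5.13]). *The values of $\varepsilon(b_p)$ and $\varepsilon(U_p)$ have integral valuations above $p$, and $\varepsilon(U_p)\,|\varepsilon(U_p)|_p\in\mathrm{Det}(\widehat{\mathbf Z}[G]^\times)$.*

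By definition,
$$\mathrm{AR}^s(\mathcal X)=\prod_{p\in S}\big[\varepsilon(b_p)\,|\varepsilon(b_p)|_p\big].$$

**Theorem 6.1.** *The restriction $\varepsilon^s$ of $\varepsilon$ to $R_G^s$ lies in $\mathrm{Hom}_{\rm Gal}(R^s_G,\mathbf Q^\times)$. The class $\mathfrak e=[\varepsilon^s]\,\mathrm{AR}^s(\mathcal X)^{-1}$ satisfies*
$$\mathfrak e\equiv[w],\qquad\mathfrak e^2=\prod_{p\in S}\{p^{c_p}\}.$$

Put $Q=\prod_{p\in S}p$. We take $\xi(x)=\xi^0(x/Q)$, where $\xi^0$ is the standard character with $\xi^0_\infty(x)=e^{2\pi ix}$. At each place $v$ we multiply the standard measure by $|Q|_v^{-1}$. The factors at primes outside $S$ are then $1$, by smooth proper base change. For $p\in S$, the character $\xi_p$ has kernel $p\mathbf Z_p$, and this subgroup has volume $1$. We examine the remaining factors in turn.

### 6.B. The special fibres.

**Lemma 6.2.** *For real $\phi$,*
$$\varepsilon(\mathcal Y_p,\phi)^2=p^{\sum_J(-1)^{|J|}d_Je(\mathcal X_J,\phi)}.$$
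*Moreover $\varepsilon(b_p,\phi)$ and $\varepsilon(U_p,\phi)$ lie in $\pm p^{\mathbf Z}$.*

*Proof.* Poincaré duality on $\mathcal X_J$ gives $\varepsilon(\mathcal Y_J,\phi)^2=p^{-d_Je(\mathcal X_J,\phi)}$. By inclusion–exclusion, $\varepsilon(\mathcal Y_p)=\prod_J\varepsilon(\mathcal Y_J)^{(-1)^{|J|+1}}$, and there is a similar formula for $b_p$. This proves the first assertion. It also shows that $\varepsilon(b_p,\phi)^2$ and $\varepsilon(U_p,\phi)^2$ are powers of $p$. The exponents are even by Chinburg's theorem. □

### 6.C. The infinite place.

**Lemma 6.3.** *For real $\phi$ we have $|\varepsilon_\infty(\phi)|^2=Q^{d\,e(X,\phi)}$. On $R^s_G$ we have $\tilde\varepsilon_\infty=w$.*

*Proof.* Let $b_n$ be the dimension of $(H^n(X)\otimes V_\phi)^G$. Poincaré duality gives $\sum(-1)^nn\,b_n=d\,e(X,\phi)$. So our change of character and measure multiplies the standard constant by $\det W_\phi(1/Q)=Q^{d\,e(X,\phi)/2}$ [D1, 5.3, 5.4].

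The standard constant is given by the following table [D2, 5.3], in which $F_\infty$ is induced by complex conjugation. Each pair of lines of types $(a,b)$ and $(b,a)$, with $a<b$, contributes $i^{b-a+1}$. A line of type $(a,a)$ contributes $1$ if $F_\infty=(-1)^a$ on it, and $i$ otherwise. The first assertion follows.

Now take $\phi=\psi$, and let $b_n^\pm$ be the dimensions of the eigenspaces of $F_\infty$. These numbers and the Hodge numbers are even, being multiplicities of $\psi$ in rational representations. So the contribution of $H^n$ is $1$ for $n$ odd, $i^{b_n^-}$ for $n\equiv0$ modulo $4$, and $i^{b_n^+}$ for $n\equiv2$ modulo $4$. In each case it equals $i^{b_n^-+nb_n/2}$; for odd $n$ use $b_n=2b_n^-$.

The Lefschetz formula, applied to the maps $gF_\infty$, shows that the trace of $F_\infty$ on $W_\psi$ is $\sum_Ce(C)\psi(\iota_C)$. Hence the standard constant is $i$ raised to the power
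$$\tfrac12\Big((d+1)\,e(Y)\psi(1)-\sum_Ce(C)\psi(\iota_C)\Big).$$
Replacing $\psi$ by $\psi-\psi(1)1_G$ gives $w(\psi)$. □

### 6.D. The finite places.

Fix $p\in S$. Let $n$ be the least common multiple of the $n_i$ above $p$, and regard $\mu=\mu_n(\overline{\mathbf F}_p)$ as a quotient of the inertia group $I_p$.

**Lemma 6.4.** *As a virtual representation of $I_p\times G$, the alternating sum of the cohomology groups of $X_{\overline{\mathbf Q}_p}$ is an integral combination of permutation representations of $\mu\times G$-sets on which $G$ acts freely. Its $\mu$-invariant part is $\sum_i\sum_a(-1)^aH^a_c(\overline{\mathcal X_i^*})$.*

*Proof.* We use the description of nearby cycles for a normal crossings fibre with multiplicities prime to $p$ ([SGA7, I.3], [RZ]; see also [I3]):

- Wild inertia acts trivially.
- On $\mathcal X_J^*$ we have $R^a\Psi=R^0\Psi\otimes\wedge^aC_J(-a)$. Here $C_J$ is constant of rank $|J|-1$, spanned by the Kummer classes of the components.
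- On $\mathcal X_i^*$, the sheaf $R^0\Psi$ is the direct image of the constant sheaf from a $\mu_{n_i}$-torsor $\mathcal T_i$. If $p=us^{n_i}$ locally, with $u$ a unit, then $\mathcal T_i$ is given by $z^{n_i}=u$, where $z=p^{1/n_i}/s$. Inertia acts through $\mu_{n_i}$.

These descriptions are canonical, and $I_p\times G$ acts trivially on $C_J$. So the strata with $|J|\geq2$ contribute zero, and our virtual representation is $\sum_i\sum_a(-1)^aH^a_c(\mathcal T_i)$. This gives the last assertion.

An inertia group of a point of $\mathcal X_i^*$ acts faithfully on $s$, hence on $z$. So $G$ acts freely on $\mathcal T_i$. By 2.C, the map $\mathcal T_i\to\overline{\mathcal Y_i^*}$ is finite étale, and tamely ramified along the boundary.

The compactly supported Euler characteristic of a tame lisse sheaf is its rank times that of the base (Deligne; see [I2]). Apply this to the isotypic parts of the direct image under $\mu\times G$. We find that each connected component of $\overline{\mathcal Y_i^*}$ contributes its Euler characteristic times the permutation representation of a fibre of $\mathcal T_i$. □

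Let $m_\eta(\phi)$ be the multiplicity in $W_\phi$ of a character $\eta$ of $\mu$. It is constant on the orbits of $\eta\mapsto\eta^p$, since $W_\phi$ comes from the Weil group. By Lemma 6.4, Lemma 2.2 applies to these multiplicities, and
$$\sum_{\eta\ne1}m_\eta(\phi)=k_p(\phi):=e(X,\phi)-\sum_ie(\mathcal X_i^*,\phi).$$
If the orbit of $\eta$ has length $f$, then $\eta$ defines a character of $\mathbf F_{p^f}^\times$. Put
$$\tau(\eta)=-\sum_{x\in\mathbf F_{p^f}^\times}\eta(x)^{-1}\xi_p(\mathrm{Tr}\,x).$$
Deligne's formula for tame characters, together with inductivity in degree zero [D1, §5], gives
$$\varepsilon_{0,p}(\phi)=(-1)^{\dim W_\phi}\prod_{\text{orbits}}\tau(\eta)^{m_\eta(\phi)}.\tag{5}$$
We only use (5) for real $\phi$. Then $m_\eta=m_{\bar\eta}$, so the normalisation of the reciprocity map does not matter. Since $\tau(1)=1$ and $|\tau(\eta)|^2=p^f$ otherwise, we have $|\varepsilon_{0,p}(\phi)|^2=p^{k_p(\phi)}$.

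**Lemma 6.5.** *On $R^s_G$, the function $\varepsilon_{0,p}$ is Galois invariant, takes the values $\pm p^{k_p/2}$, and has class $\{p^{k_p/2}\}$.*

*Proof.* The parity properties of the $m_\eta(\psi)$ show that $k_p(\psi)$ and $\dim W_\psi$ are even, and that $\det W_\psi$ is trivial on inertia. Hence $\varepsilon_{0,p}(\psi)$ is unchanged when $\xi_p(x)$ is replaced by $\xi_p(ux)$ for a unit $u$ [D1, 5.4]. By (5), $\varepsilon_{0,p}$ is therefore Galois equivariant on $R^s_G$. So its values are real, and equal $\pm p^{k_p/2}$. We now verify the conditions of Lemma 2.1 with $L=\mathbf Q(\zeta_p)$.

Let $q\ne p$ and $O=\mathbf Z_q[\zeta_p]$. Let $\mathcal L$ be the Artin–Schreier sheaf of $O$-modules attached to $\xi_p$, and let $[n]$ be the $n$-th power map of $\mathbf G_m$. The complex $R\Gamma_c(\mathbf G_{m,\overline{\mathbf F}_p},[n]^*\mathcal L)$ is perfect over $O[\mu]$, because $[n]$ is a $\mu$-torsor. Its cohomology is $O$-free and concentrated in degree one. Each character $\eta$ occurs there once, and $F^f$ acts on the corresponding line by the Gauss sum $\tau(\eta)$, for a suitable choice between the action of $\mu$ and its inverse [D3, §4].

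So $H^1_c$ is a free $O[\mu]$-module of rank one. If $v$ is a generator, then $Fv=zv$ with $z\in O[\mu]^\times$. Since $F$ is semilinear,
$$\tau(\eta)=\prod_{k=0}^{f-1}\eta^{p^k}(z).$$
Thus $\varepsilon_{0,p}=\prod_\eta\eta(z)^{m_\eta}$ on $R_G^s$. This lies in $\mathrm{Det}^s(O[G]^\times)$ by Lemma 2.2(a).

At $p$ itself take $O=\mathbf Z_p^{\rm nr}[\zeta_p]$. It has a uniformiser $\varpi$ with $\varpi^{p-1}=-p$. Each $\tau(\eta)$ is a power of $\varpi$ times a unit. Choose $z\in O[\mu]^\times$ so that $\eta(z)$ is this unit for one member of each orbit, and is $1$ for the others. Comparing valuations gives
$$\varepsilon_{0,p}=(-p)^{k_p/2}\prod_\eta\eta(z)^{m_\eta}.$$
By the two parts of Lemma 2.2, $\varepsilon_{0,p}\,p^{-k_p/2}\in\mathrm{Det}^s(O[G]^\times)$. □

### 6.E. The global constant.

*Proof of Theorem 6.1.* The absolute values computed above give
$$|\varepsilon(\phi)|^2=\prod_{p\in S}p^{c_p(\phi)}\qquad\text{for real }\phi.$$
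For $\phi=1_G$, the factors $\varepsilon(\mathcal Y_p)$ are rational. Replacing $\xi$ by $\bar\xi$ conjugates each of the other factors, by (5) and the archimedean table, and leaves the product unchanged. So $\varepsilon(1_G)$ is real. Hence $\varepsilon(1_G)^{\psi(1)}$ is a positive rational number. By (1), it defines a power class whose square is $\prod_p\{p^{c_p(1_G)\psi(1)}\}$.

It remains to treat $\tilde\varepsilon$. By Lemma 6.3,
$$\tilde\varepsilon=w\prod_{p\in S}\tilde\varepsilon_{0,p}\,\tilde\varepsilon(U_p)\,\tilde\varepsilon(b_p)\qquad\text{on }R^s_G.$$
By Lemmas 6.2 and 6.5, each of the three functions attached to $p$ is Galois invariant and has the form $\pm p^k$. Their exponents $k$ add up to $\tilde c_p/2$, because $e(X,\phi)$ vanishes in degree zero. This proves the first assertion of the theorem.

Each of the first two functions has class $\{p^k\}$, with its own exponent $k$, by Lemma 6.5 and Chinburg's theorem respectively. The third has class $\{p^k\}$ times the $p$-th factor of $\mathrm{AR}^s(\mathcal X)$. Indeed, that factor is unchanged by passage to degree zero, since its representative takes a value in $\widehat{\mathbf Z}^\times$ at $1_G$. Therefore
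$$\mathfrak e=[w]\cdot[\varepsilon(1_G)^{\psi(1)}]\cdot\prod_{p\in S}\{p^{\tilde c_p/2}\}.$$
All factors but the first are power classes, and $w^2=1$. Both remaining assertions follow. □

## 7. Proof of the theorem

By Theorems 4.1 and 6.1, the class $\mathfrak d^s\mathfrak e$ lies in $\mathcal P$. By Theorems 5.1 and 6.1, its square is trivial. Lemma 2.4 therefore gives $\mathfrak d^s\mathfrak e=1$, that is,
$$\mathfrak d^s\cdot\mathrm{AR}^s(\mathcal X)^{-1}=[\varepsilon^s]^{-1}.$$
The right-hand side is a rational class, and $\theta$ maps it to the function $\psi\mapsto\varepsilon(\mathcal Y,\psi)^{-1}$. □
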